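\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{{\vert{#1}\rangle}}
\newcommand{\bra}[1]{{\langle{#1}\vert}}
\newcommand{\e}{{\rm e}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\lab}[1]{\par\vspace{3mm}\noindent{\bf #1}\ }

\begin{document}

\title{\sl Rabi Oscillations and the Minimal Time of Quantum Gates for the
Driven Two--Level Atom in the Strong Coupling Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hamiltonian of Fujii (quant-ph/0303118), in which a two--level
atom is coupled to one radiation mode with strength $g_1$ and to a classical
field. The gates found there rest on an ansatz and on the rotating wave
approximation, and on low levels they take a time exponential in $g_1^2$.
For the untruncated Hamiltonian we prove that periodic pulses of fixed
amplitude perform every gate on the low levels in a time of order
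$g_1^{5/2}$, and that this order is optimal for all but the trivial gates.
For each one--qubit gate we find the asymptotic minimal time, including the
constant.
\end{abstract}

In this paper we ask how fast a classical field can perform quantum gates on a
two--level atom which is strongly coupled to a single radiation mode. The model
is that of Fujii \cite{F1}, with the ordinary harmonic oscillator as the mode.
By the strong coupling regime we mean that $x=2g_1/\omega$ is large, while the
mode frequency $\omega$, the level splitting $\Delta$ and the field amplitude
$g_2$ are arbitrary fixed positive numbers.

In \cite{F1} the field was taken to be constant and the state was confined by an
ansatz to two photon levels. The rotating wave approximation then gave Rabi
oscillations of four types, without an error estimate. The resonance conditions
there connect only levels within a distance $2g_2+\Delta$. For a low level the
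Rabi frequencies therefore contain the factor $\e^{-x^2/2}$, and the gates are
exponentially slow.

The periodic field was later treated by a similar ansatz in \cite{F2} and by
Van Vleck perturbation theory in \cite{HG}. Other work gives the static
spectrum \cite{Br}, error bounds for the rotating wave approximation at weak
coupling \cite{BFHL}, and approximate controllability for almost every coupling
when the field acts on the mode \cite{BMPS}. Nataf and Ciuti \cite{NC} proposed
the two lowest states as a protected qubit, and obtained the slow rotation by
lowering $g_1$ during the gate. Passing through an excited state is another
known way to operate such qubits, see \cite{Wa}, \cite{Vo}, \cite{HKO}. To our
knowledge, the growth of the minimal gate time with $g_1$ has not been
determined.

We prove the following, with no truncation and with $g_1$ kept constant during
the gate.
\begin{itemize}
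\item[(i)] A field of frequency close to $\omega x^2$ produces Rabi oscillations
with a frequency of order $x^{-5/2}$ and an error $O(x^{-1/2}\log x)$.
\item[(ii)] For every one--qubit gate we find the leading term of the minimal
time among all fields with $|u(t)|\le g_2$. For the NOT gate on the lowest
doublet, in the limit of small error, it is
\begin{equation}\label{not}
\frac{\sqrt3\,\pi^2(2\pi)^{1/4}}{4}\,\frac{\omega}{g_2\Delta}
\left(\frac{2g_1}{\omega}\right)^{5/2}.
\end{equation}
\item[(iii)] On any fixed number of low levels, every gate outside an explicit
three--parameter family has a minimal time of exact order $x^{5/2}$.
\end{itemize}

\vspace{5mm}
We first fix the notation. From now on $\hbar=\omega=1$. The Pauli matrices are
$\sigma_1,\sigma_2,\sigma_3$, and $\ket{\lambda}=(1,\lambda)^t/\sqrt2$ with
$\lambda=\pm1$ are the eigenvectors of $\sigma_1$. The operators of the mode are
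$a$ and $a^\dagger$, its number states are $\ket k$, and
$D(x)=\e^{x(a^\dagger-a)}$. We omit tensor signs between operators.

\lab{Controlled Hamiltonian}
\begin{equation}\label{H}
H(t)=H_R+u(t)\sigma_1,\qquad
H_R=a^\dagger a+g_1\sigma_1(a^\dagger+a)+g_1^2+\frac\Delta2\sigma_3 .
\end{equation}
The constant $g_1^2$ is added for convenience. A field $u$ is {\it admissible}
if it is real and measurable and $|u|\le g_2$. The choice
$u=g_2\cos(\omega_Et)$ gives the Hamiltonian of \cite{F1}. We write $U(t)$ for
the propagator and $\Theta(t)=\int_0^tu$.

We have $H_R=M+\frac\Delta2\sigma_3$, where $M$ has the eigenvalue $k$ on the
displaced states $\ket{\{\lambda,k\}}=\ket\lambda\otimes D(-\lambda x/2)\ket k$.
For $p=\pm1$ introduce the cat states and the real matrix
\[
e_{k,p}=\frac{\ket{\{1,k\}}+p(-1)^k\ket{\{-1,k\}}}{\sqrt2},\qquad
R_{jk}=(-1)^k\bra jD(x)\ket k .
\]
The matrix $R$ is symmetric and $R^2=1$. Let $I_k$ be the isometry which sends
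the standard basis of ${\bf C}^2$ to $e_{k,1},e_{k,-1}$. Then
\begin{equation}\label{Ik}
\sigma_1I_k=I_k\sigma_1,\qquad I_j^\dagger\sigma_3I_k=R_{jk}\sigma_3,\qquad
I_j^\dagger\sigma_2I_k=R_{jk}\sigma_2 .
\end{equation}
In particular $H_R$ preserves the parity $p$, and in the sector $p$ it is
$M+\frac{p\Delta}2R$.

Below, $x$ is always large. The constants $C,c>0$ and those in $O(\cdot)$ may
depend on $\Delta$, $g_2$ and other fixed data, but not on $x$. Put
\[
\xi_j=\frac{j-x^2}{x},\qquad
h_m(\xi)=(2\pi)^{-1/4}\,\e^{-\xi^2/4}\,\frac{He_m(\xi)}{\sqrt{m!}},
\]
where $He_m$ is the monic Hermite polynomial for the weight $\e^{-\xi^2/2}$.
The next two lemmas are proved in the Appendix.

\lab{Lemma 1 (matrix elements).}{\it
\begin{itemize}
\item[(a)] $|R_{jk}|\le Cx^{-1/2}$ for all $j,k$, and $|R_{jk}|\le C/x$ for
$j,k\in[x^2/2,5x^2/2]$.
\item[(b)] For fixed $m$, $|R_{jm}|\le Cx^{-1/2}\e^{-c|\xi_j|}$, and
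$(-1)^mx^{1/2}R_{jm}-h_m(\xi_j)\to0$ uniformly in $j$.
\item[(c)] If $\xi>0$ is fixed, $n=x^2+\xi x+O(1)$ and $4n-C\le j\le Cx^2$,
then $|R_{jn}|\le C\e^{-cx^{1/3}}$.
\item[(d)] Of two consecutive integers $n=x^2+O(x)$, at least one satisfies
$|R_{nn}|\ge1/(4x)$. We call such an $n$ resolved.
\end{itemize}}

The sector $p$ turns out to have an orthonormal basis of eigenvectors
$\psi_{k,p}$ of $H_R$, close to the $e_{k,p}$, with eigenvalues $E_{k,p}$.
Define $J_k$ like $I_k$, with $\psi_{k,p}$ in place of $e_{k,p}$, and put
\[
H_RJ_k=J_k\Bigl(\bar E_k+\frac{\delta_k}2\sigma_3\Bigr),\qquad
Y_k=\sigma_1J_k-J_k\sigma_1,
\]
\[
\tilde M=\sum_kkJ_kJ_k^\dagger,\qquad
\tilde\sigma=\sum_kJ_k\sigma_1J_k^\dagger .
\]
We call the range of $J_k$ the doublet $k$.

\lab{Lemma 2 (static levels).}{\it Such a basis exists, and it has the
following properties.
\begin{itemize}
\item[(a)] Uniformly in $j$ and $k$, $E_{k,p}=k+O(x^{-1/2})$, and both
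$J_j^\dagger\sigma_2J_k$ and $J_j^\dagger\sigma_2I_k$ equal
$R_{jk}\sigma_2+O(x^{-1}\log x)$. Moreover
$\|\sigma_1-\tilde\sigma\|=O(x^{-1/2}\log x)$.
\item[(b)] For fixed $m$, $E_{m,p}=m-\Delta^2/(4x^2)+O(x^{-3})$,
$J_m=I_m+O(x^{-2})$ and $Y_m=i\Delta x^{-2}\sigma_2I_m+O(x^{-3})$.
\item[(c)] For $n=x^2+O(x)$, $E_{n,p}=n+\frac{p\Delta}2R_{nn}+o(1/x)$,
$J_n=I_n+O(1/x)$, $Y_n=O(1/x)$ and $J_n^\dagger Y_n=O(x^{-2})$.
\end{itemize}}

\vspace{3mm}
We can now state the results. Note that a resolved $n$ has
$c/x\le|\delta_n|\le C/x$.

\lab{Theorem 1.}{\it Fix $m$ and $\xi$ with $h_m(\xi)\neq0$, and let
$n=x^2+\xi x+O(1)$ be resolved. Take $u=g_2\cos(\omega_Et+\phi)$ with the
resonance condition $\omega_E=E_{n,-p}-E_{m,p}$. On the doublets $m$ and $n$,
uniformly for $0\le t\le Cx^{5/2}$,
\begin{equation}\label{rabi}
\e^{itH_R}U(t)=\exp\Bigl\{\frac{ip{\cal R}t}2
\bigl(\e^{-i\phi}\ket{\psi_{n,-p}}\bra{\psi_{m,p}}+{\rm h.c.}\bigr)\Bigr\}
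+O(x^{-1/2}\log x).
\end{equation}
Here ${\cal R}=g_2\Delta R_{nm}/\omega_E$, so that
$|{\cal R}|=g_2\Delta\,(|h_m(\xi)|+o(1))\,x^{-5/2}$.}

\vspace{3mm}
Let $I$ be an isometry onto a space of low levels and $G$ a unitary matrix. The
{\it minimal time} $T_\varepsilon(G)$ is the infimum of those $T$ for which some
admissible field and some phase $\alpha$ give
\begin{equation}\label{gate}
\|U(T)I-\e^{i\alpha}IG\|\le\varepsilon .
\end{equation}
This error includes the leakage into all other levels.

\lab{Theorem 2.}{\it Fix $m$, take $I=I_m$ and $G\in U(2)$, and define
$\vartheta\in[0,\pi/2]$ and $r_m$ by
\[
\sin\vartheta=|\bra{-1}G\ket1|,\qquad
r_m=\frac2\pi\,g_2\Delta\,\|h_m\|_\infty\,x^{-5/2}.
\]
There is an absolute constant $C_0$ such that for $0<\varepsilon<1$
\[
\vartheta(2\pi-\vartheta)-C_0\varepsilon
\le\liminf_{x\to\infty}\bigl(r_mT_\varepsilon(G)\bigr)^2
\le\limsup_{x\to\infty}\bigl(r_mT_\varepsilon(G)\bigr)^2
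\le\vartheta(2\pi-\vartheta).
\]}

Since $I_m\ket\lambda=\pm\ket{\{\lambda,m\}}$, the number $\sin^2\vartheta$ is
the probability that the gate reverses $\lambda$. Taking $m=0$ and
$\vartheta=\pi/2$ and restoring $\omega$, we obtain (\ref{not}).

\lab{Theorem 3.}{\it Fix $d$ and take $I=(I_0,\dots,I_{d-1})$, defined on
${\bf C}^2\otimes{\bf C}^d$. Let ${\cal D}\subset U(2d)$ consist of the gates
$\exp\{i(\alpha_0+\alpha_1M+\alpha_2\sigma_1)\}$ with real $\alpha_i$.
If $G\in{\cal D}$, then $T_\varepsilon(G)=O(1)$ for every $\varepsilon>0$.
If $G\notin{\cal D}$ and $0<\varepsilon<{\rm dist}(G,{\cal D})$, then
\[
c\,x^{5/2}\le T_\varepsilon(G)\le C\,x^{5/2}.
\]
The upper bound is attained by finitely many constant and cosine pulses.}

\vspace{3mm}
For $d=2$ this includes the controlled NOT between $\lambda$ and the photon
number.

\vspace{5mm}
We begin the proofs with the gates in ${\cal D}$. Put
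$U_0(t)=\e^{-it\tilde M-i\Theta(t)\tilde\sigma}$ and $W(t)=U(t)^\dagger U_0(t)$.
By Lemma 2(a), every admissible field satisfies
\begin{equation}\label{W}
\|\dot W\|\le\|H_R-\tilde M\|+g_2\|\sigma_1-\tilde\sigma\|=O(x^{-1/2}\log x).
\end{equation}
Also $U_0(t)J_m=J_m\e^{-imt-i\Theta\sigma_1}$. Hence a constant field of bounded
duration performs any gate in ${\cal D}$ with an error $o(1)$.

The other gates need times of order $x^{5/2}$. Over such times the next lemma
replaces both the ansatz and the rotating wave approximation. Fix $m$ and $\xi$,
and let
\[
n=x^2+\xi x+O(1),\qquad \nu=n-m+O(1/x),\qquad x^{-1}\le\mu\le x^{-5/6}.
\]
Consider a real field made of a slow part and a fast part,
\begin{equation}\label{field}
u=v+\dot F,\qquad F(t)=\sum_\ell f_\ell(t)\,\e^{-i\ell\nu t},\qquad
f_{-\ell}=\bar f_\ell ,
\end{equation}
where $\ell$ runs over a fixed finite set of odd integers. Assume that
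\[
|v|\le C\mu,\qquad|\dot v|\le C\mu^2,\qquad|f_\ell|\le Cx^{-2},\qquad
|\dot f_\ell|\le C\mu x^{-2}.
\]
If some $|\ell|\ge3$ occurs, assume also that $\xi>0$.

\lab{Lemma 3 (reduction).}{\it Let $\ba_m,\ba_n\in{\bf C}^2$ be a normalized
solution of
\begin{equation}\label{red}
\begin{split}
i\dot\ba_m&=(\bar E_m+v\sigma_1)\ba_m
 +\Delta R_{nm}\bar f_1\e^{i\nu t}\sigma_2\ba_n,\\
i\dot\ba_n&=\Bigl(\bar E_n+\frac{\delta_n}2\sigma_3+v\sigma_1\Bigr)\ba_n
 +\Delta R_{nm}f_1\e^{-i\nu t}\sigma_2\ba_m,
\end{split}
\end{equation}
and put $\Phi=J_m\ba_m+J_n\ba_n$. Then
\[
\|U(t)\Phi(0)-\Phi(t)\|\le
C\bigl\{\mu x^{-1}+t\,(\mu^2x^{-1}+x^{-3}\log x)\bigr\}.
\]}

\noindent{\it Proof.} Multiplying the state by $\e^{iF\sigma_1}=1+O(x^{-2})$
changes the Hamiltonian into
\[
H'=M+v\sigma_1+\frac\Delta2(\sigma_3\cos2F+\sigma_2\sin2F)
=H_R+v\sigma_1+\Delta F\sigma_2+O(x^{-4}).
\]
It suffices to prove the estimate for $H'$. We compute $(H'-i\partial_t)\Phi$,
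noting that $i\dot\ba_k=k\ba_k+O(\mu)$ for $k=m,n$.

The splitting $\delta_m$ contributes $O(x^{-3})$. The slow field contributes
$vY_m\ba_m+vY_n\ba_n$. By Lemma 2(b),(c), this equals
$v(1-J_nJ_n^\dagger)Y_n\ba_n+O(\mu x^{-2})$.

The fast field gives the terms
$\Delta f_\ell\e^{-i\ell\nu t}\sigma_2J_k\ba_k$. Each oscillates with the
frequency $j=k+\ell(n-m)$, up to $O(\mu)$. If $j\ge0$, we split off its
component in the doublet $j$ and evaluate it by Lemma 2(a). For
$(k,\ell)=(m,1)$ and $(n,-1)$, this component is the term retained in
(\ref{red}), up to $O(x^{-3}\log x)$. The other cases with $j\ge0$ are $(n,1)$,
$(m,\ell\ge3)$ and $(n,\ell\ge3)$. In these cases $R_{jk}=O(1/x)$, by Lemma
1(a), (b) and (c) respectively, so the component is $O(x^{-3}\log x)$.

Since $\mu x^{-2}\le\mu^2x^{-1}$, we have shown that
\[
(H'-i\partial_t)\Phi=\sum_s\zeta_s+O(\mu^2x^{-1}+x^{-3}\log x).
\]
The sum is finite. Each $\zeta_s$ comes with an integer $j_s$, is orthogonal to
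the doublet $j_s$ if $j_s\ge0$, and satisfies
\[
\|\zeta_s\|\le C\mu x^{-1},\qquad\|i\dot\zeta_s-j_s\zeta_s\|\le C\mu^2x^{-1}.
\]
On such vectors $(H_R-j_s)^{-1}$ has norm at most $2$. Put
$\Xi=-\sum_s(H_R-j_s)^{-1}\zeta_s$, which is $O(\mu x^{-1})$. As
$H'-H_R=O(\mu)$, we obtain
\[
(H'-i\partial_t)(\Phi+\Xi)=O(\mu^2x^{-1}+x^{-3}\log x).
\]
Duhamel's formula completes the proof. \hfill$\square$

\vspace{5mm}
The rest of the argument splits into four cases.

\lab{Case (I) : one cosine pulse.}
Take $\nu=\omega_E$, $v=0$, $\mu=1/x$ and $f_1=ig_2\e^{-i\phi}/(2\nu)$. For
$t\le Cx^{5/2}$ the error in Lemma 3 is $O(x^{-1/2}\log x)$. The system
(\ref{red}) splits into the two pairs $(\psi_{m,q},\psi_{n,-q})$, $q=\pm1$.
In the interaction picture the coupling from the lower to the upper state is
\begin{equation}\label{pair}
-\frac{q{\cal R}}2\,\e^{-i\phi}\,\e^{i\eta_qt},\qquad
\eta_q=E_{n,-q}-\bar E_m-\omega_E .
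\end{equation}
For $q=p$ we have $\eta_q=O(x^{-3})$, which gives the rotation in (\ref{rabi})
up to $O(x^{-1/2})$. For a detuned pair, one integration by parts shows that the
propagator differs from the identity by at most
\begin{equation}\label{off}
C\,|{\cal R}/\eta_q|\,(1+|{\cal R}|t).
\end{equation}
For $q=-p$ we have $|\eta_q|\ge c/x$ because $n$ is resolved, so (\ref{off}) is
$O(x^{-3/2})$. With Lemma 1(b) this proves Theorem 1.

To leading order, ${\cal R}$ agrees with the formal Bessel--function expression
of \cite{F2} and \cite{HG}. The new point is that it is valid at $n\simeq x^2$,
where the Franck--Condon factor $R_{nm}$ is largest. The resonance condition
uses the exact levels: the second order shift $\Delta^2/(4x^2)$ of the lower
level is already much larger than ${\cal R}$.

\lab{Case (II) : an arbitrary field.}
We now prove the lower bounds. Fix $m$. For an admissible field and a unit
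vector $\ba\in{\bf C}^2$, put
\[
\ba(t)=\e^{-i\bar E_mt-i\Theta(t)\sigma_1}\ba,\qquad
\varphi(t)=U(t)^\dagger J_m\ba(t).
\]

\lab{Lemma 4 (speed limit).}{\it Uniformly in $u$, $\ba$ and $t$,
\[
\|\dot\varphi\|=O(x^{-2}),\qquad
\langle\varphi\vert\dot\varphi\rangle=O(x^{-3}\log x),
\]
\[
\|\varphi(t+2\pi)-\varphi(t)\|\le2\pi r_m(1+o(1)).
\]}

\noindent{\it Proof.} Differentiation and Lemma 2 give
\begin{equation}\label{dphi}
\dot\varphi=iu\,U^\dagger Y_m\ba(t)+O(x^{-3}),\qquad
J_j^\dagger Y_m=i\Delta x^{-2}R_{jm}\sigma_2+O(x^{-3}\log x),
\end{equation}
uniformly in $j$. The first two claims follow, since $R_{mm}$ is exponentially
small.

For the third claim we may shift the time origin and work on $[0,2\pi]$. Put
$Z(t)=\int_0^tu\,U_0^\dagger Y_m\ba(s)\,ds$. Then
\[
J_j^\dagger Z(t)=\int_0^tu(s)\,\e^{ijs}\,\e^{i\Theta(s)\sigma_1}
(J_j^\dagger Y_m)\,\ba(s)\,ds .
\]
Expand the remainder of $J_j^\dagger Y_m$ in (\ref{dphi}) in the four matrix
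units. By Bessel's inequality it contributes $O(x^{-3}\log x)$ to $\|Z(t)\|$.
The main term is $2\pi i\Delta x^{-2}R_{jm}\hat q_j$, where
\[
q(s)=1_{[0,t]}(s)\,u(s)\,\e^{i\Theta(s)\sigma_1}\sigma_2\ba(s),\qquad
\hat q_j=\frac1{2\pi}\int_0^{2\pi}q(s)\,\e^{ijs}\,ds .
\]

Let $j_0=\lfloor x^2\rfloor$, and cut $[0,2\pi]$ into $j_0$ equal intervals.
Let $\bar q$ be the step function which equals the mean of $q\,\e^{ij_0s}$ on
each interval. On one interval, $\e^{i\Theta\sigma_1}\sigma_2\ba(s)$ is a
constant unit vector up to $O(x^{-2})$. Since $u$ is real and the mean of
$|\cos|$ is $2/\pi$, we get $\|\bar q\|\le2g_2/\pi+O(x^{-2})$ pointwise.

The function $q\,\e^{ij_0s}-\bar q$ has a periodic primitive of size
$O(x^{-2})$. Hence its Fourier coefficients of order at most $x^{3/2}$ have
$\ell^2$ norm $O(x^{-1/2})$. Therefore
\[
\Bigl(\sum_{|j-j_0|\le x^{3/2}}\|\hat q_j\|^2\Bigr)^{1/2}
\le\frac2\pi g_2+O(x^{-1/2}).
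\]
By Lemma 1(b), $|R_{jm}|\le x^{-1/2}(\|h_m\|_\infty+o(1))$ for all $j$, and
$|R_{jm}|\le C\e^{-c\sqrt x}$ outside this band. It follows that
$\|Z(t)\|\le2\pi r_m(1+o(1))$ for $0\le t\le2\pi$. Finally,
\[
\varphi(2\pi)-\varphi(0)=iW(2\pi)Z(2\pi)-i\int_0^{2\pi}\dot WZ\,dt+O(x^{-3}),
\]
and (\ref{W}) gives the claim. \hfill$\square$

\vspace{3mm}
Summing over periods, we find for each fixed $m$
\[
\|U(T)J_m-J_m\e^{-i\bar E_mT-i\Theta(T)\sigma_1}\|\le Cx^{-5/2}T+O(x^{-2}).
\]
By Lemma 2(b), the shift $\bar E_m-m$ is the same for all $m<d$, up to
$O(x^{-3})$. So (\ref{gate}) implies
${\rm dist}(G,{\cal D})\le\varepsilon+Cx^{-5/2}T+o(1)$. This is the lower bound
of Theorem 3.

For Theorem 2, suppose that (\ref{gate}) holds. We may assume $\vartheta>0$ and
$r_mT\le\pi$, since otherwise there is nothing to prove. Then
\[
\|\varphi(T)-J_mV\ba\|\le\varepsilon+o(1),\qquad
V=\e^{-i\alpha-i\bar E_mT}G^\dagger\e^{-i\Theta(T)\sigma_1}.
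\]
The unitary matrix $V$ has an off--diagonal element of modulus $\sin\vartheta$
in the basis $\ket{\pm1}$. Its two eigenvalues are therefore at a distance at
least $2\sin\vartheta$. So one of them is $\e^{i\theta}$ with
$\vartheta\le\theta\le2\pi-\vartheta$, and we choose $\ba$ to be its
eigenvector.

Extend $u$ by zero beyond $T$ and put $L=\lceil T/2\pi\rceil$. Let $y$ be the
piecewise linear curve on $[0,1]$ with $y(k/L)=\varphi(2\pi k)$. Since
$L=O(x^{5/2})$, Lemma 4 gives
\[
\|y\|=1+o(1),\qquad\|y'\|\le r_mT+o(1),\qquad\langle y\vert y'\rangle=o(1).
\]
For the last relation we used that $\varphi$ varies by $O(x^{-2})$ within one
period, so that
$\langle y\vert\varphi(2\pi k+2\pi)-\varphi(2\pi k)\rangle=O(x^{-3}\log x)$ on
the $k$th segment.

Put $z(s)=y(s)+s\,(\e^{i\theta}y(0)-y(1))$. It satisfies
$z(1)=\e^{i\theta}z(0)$, and $z-y$ and $z'-y'$ have norm at most
$\varepsilon+o(1)$. Expand $z$ in the functions $\e^{i\kappa s}$ with
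$\kappa\in\theta+2\pi{\bf Z}$. For every such $\kappa$ we have
$(\kappa-\theta)(\kappa-\theta+2\pi)\ge0$. Hence
\[
\int_0^1\|z'\|^2\ \ge\ \theta(2\pi-\theta)\int_0^1\|z\|^2
+2(\theta-\pi)\int_0^1\langle z\vert-iz'\rangle .
\]
This is a form of the isoholonomic inequality, see \cite{Mo} and \cite{HS}. It
yields $(r_mT)^2\ge\vartheta(2\pi-\vartheta)-C_0\varepsilon-o(1)$, which is the
lower bound of Theorem 2.

\lab{Case (III) : the optimal field.}
By the Euler decomposition, $G$ equals $\e^{i\vartheta\sigma_3}$ up to a phase
and rotations about $\sigma_1$ on both sides. These rotations take a time
$O(1)$. It remains to perform $\e^{i\vartheta\sigma_3}$ for $\vartheta>0$.

To reach the lower bound, both parities must be driven by one carrier, with
opposite detunings of order $x^{-5/2}$. The obstacle is the much larger
splitting $\delta_n$. We reduce it with a slow field, as in the coherent
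destruction of tunneling \cite{GDJH}. The carrier is nearly a square wave, which
gains the factor $4/\pi$ known for a single qubit \cite{Li}.

Fix a small $\gamma>0$ and make the following choices.
\begin{itemize}
\item $\xi>0$ satisfies $|h_m(\xi)|\ge(1-\gamma)\|h_m\|_\infty$, and
$n=x^2+\xi x+O(1)$ is resolved.
\item $\chi$ is smooth, with $\chi(y+1)=-\chi(y)$, $\chi(0)=0$, $0\le\chi\le1$
on $[0,1]$, and $\chi=1$ on $[\gamma,1-\gamma]$.
\item $S$ is an odd trigonometric polynomial whose derivative is a Fej\'er mean
of ${\rm sgn}\cos y$. Its first harmonic is $\beta\sin y$ with
$(1-\gamma)4/\pi\le\beta\le4/\pi$.
\end{itemize}
In (\ref{field}) take $\mu=x^{-5/6}$, $\nu=\bar E_n-\bar E_m$ and
\[
v=s\,\frac d{dt}\chi(\mu t),\qquad
F=\frac{(1-\gamma)g_2}\nu\,\chi(\mu t)\,S(\nu t),
\]
with $s\in[0,\pi/2]$ to be chosen. Since $|S'|\le1$, we have
$|u|\le(1-\gamma)g_2+O(\mu)$, so the field is admissible. For $t\le Cx^{5/2}$
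the error in Lemma 3 is $O(x^{-1/6})$. The coupling in (\ref{red}) is
\[
\Delta R_{nm}f_1=i\rho\,\chi(\mu t),\qquad
\rho=\frac{\beta(1-\gamma)g_2\Delta R_{nm}}{2\nu},\qquad
|\rho|=r_m(1+O(\gamma)+o(1)).
\]
In this case $O(\gamma)$ has an absolute constant. Set
\begin{equation}\label{Teta}
T=\frac{\sqrt{\vartheta(2\pi-\vartheta)}}{|\rho|},\qquad
\eta=\frac{2(\pi-\vartheta)}T=O(x^{-5/2}).
\end{equation}

First we choose $s$. The propagator of $v\sigma_1$ is
$A(t)=\e^{-is\chi(\mu t)\sigma_1}$. Let $B(t)\in SU(2)$ be the propagator of
$\frac{\delta_n}2\sigma_3+v\sigma_1$. As $\delta_n/\mu=O(x^{-1/6})$, we have
$B=A+O(x^{-1/6})$ on $[0,2/\mu]$. Put $Q=\sigma_3B(1/\mu)$. The symmetry
$v(t+1/\mu)=-v(t)$ gives $B(2/\mu)=Q^2$.

The matrix $Q$ is unitary, has determinant $-1$, and is close to $\sigma_3$.
Hence $Q=\Sigma\,\e^{-i\kappa\Sigma}$, where $\kappa$ is small and
$\Sigma=\sigma_3+O(x^{-1/6})$ is traceless and Hermitian with $\Sigma^2=1$.
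We have ${\rm tr}\,Q=-2i\sin\kappa$, and the Dyson expansion in $\delta_n$ gives
\[
\sin\kappa=\frac{\delta_n}{2\mu}\bigl(\Gamma(s)+O(x^{-1/6})\bigr),\qquad
\Gamma(s)=\int_0^1\cos(2s\chi(y))\,dy ,
\]
uniformly in $s$. Now $\Gamma(0)=1$, $\Gamma(\pi/2)\le-1+4\gamma<0$ and
$\eta/\delta_n\to0$. By the intermediate value theorem there is an $s$ with
$\kappa=\eta/\mu$ exactly.

For this $s$ we have $\Gamma(s)=o(1)$. Since $|\Gamma(s)-\cos2s|\le4\gamma$, it
follows that
\[
K:=\int_0^1\chi\sin(2s\chi)\,dy=1+O(\gamma)+o(1).
\]
Moreover $B(2/\mu)=\e^{-2i\eta\Sigma/\mu}$. So $P(t)=B(t)\e^{i\eta t\Sigma}$ has
the period $2/\mu$, and $P=A+O(x^{-1/6})$ for all $t$.

Now put $\ba_m=\e^{-i\bar E_mt}A\bb_m$ and $\ba_n=\e^{-i\bar E_nt}P\bb_n$. Then
(\ref{red}) becomes
\[
i\dot\bb_m=-i\rho\chi\,A^\dagger\sigma_2P\,\bb_n,\qquad
i\dot\bb_n=\eta\Sigma\,\bb_n+i\rho\chi\,P^\dagger\sigma_2A\,\bb_m .
\]
All coefficients are $O(x^{-5/2})$. Replacing $P$ by $A$ and $\Sigma$ by
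$\sigma_3$ changes the solution on $[0,T]$ by $O(x^{-1/6})$. The function
\[
\chi A^\dagger\sigma_2A=\chi\cos(2s\chi)\,\sigma_2-\chi\sin(2s\chi)\,\sigma_3
\]
has the period $2/\mu$ and the mean $-K\sigma_3$. Replacing it by its mean costs
$O(x^{-5/2}/\mu)$, by an integration by parts. Replacing $K$ by $1$ costs
$O(\gamma)+o(1)$, because $|\rho|T\le\pi$.

We are left, for $\sigma_3=p$, with the constant Hamiltonian
\[
p\begin{pmatrix}0&i\rho\\-i\rho&\eta\end{pmatrix}.
\]
By (\ref{Teta}) its eigenvalues are $p(\eta/2\pm\pi/T)$. Its propagator at the
time $T$ is thus the scalar $-\e^{-ip\eta T/2}=\e^{ip\vartheta}$.

So the state returns to the doublet $m$, and the gate is
$A(T)\e^{i\vartheta\sigma_3}$ up to a phase and an error $O(\gamma)+o(1)$. A
final constant pulse removes $A(T)$. Letting $x\to\infty$ and then $\gamma\to0$
proves the upper bound of Theorem 2.

\lab{Case (IV) : several doublets.}
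It remains to prove the upper bound of Theorem 3. It is enough to show that
every sequence $x\to\infty$ has a subsequence along which
$T_\varepsilon(G)=O(x^{5/2})$.

Choose a transcendental $\xi$ and a resolved $n=x^2+\xi x+O(1)$. The polynomials
$He_m/\sqrt{m!}$ have algebraic coefficients and distinct degrees. Hence
$h_0(\xi),\dots,h_{d-1}(\xi)$ are linearly independent over ${\bf Q}$.

For $m<d$ and $p=\pm1$, apply a cosine pulse with frequency
$E_{n,-p}-E_{m,p}$, amplitude $\beta g_2$ and duration $sx^{5/2}/\beta$, where
$0<\beta\le1$ and $s>0$. Lemma 3 applies to each pair of doublets
$(m',n+m'-m)$ with $m'<d$. In the interaction picture of $H_R$ we obtain $2d$
independent two--level systems of the form (\ref{pair}), labelled by $(m',q)$.
Pass to a subsequence along which all their detunings, multiplied by $x^{5/2}$,
converge in $[-\infty,\infty]$. The limit is zero for $(m,p)$ and infinite for
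$(m,-p)$.

A system with limit zero undergoes a rotation as in (\ref{rabi}), with
${\cal R}t/2$ replaced by $\pm\frac12sg_2\Delta h_{m'}(\xi)+o(1)$. By
Kronecker's theorem we can choose $s$ so that, modulo $2\pi$, this angle is as
close as we like to a prescribed value for $m'=m$ and to zero for $m'\ne m$.
After fixing $s$ we take $\beta$ small. By (\ref{off}), the systems with a
nonzero limit then stay as close to the identity as we like.

Thus, in a time $O(x^{5/2})$ and to any fixed accuracy, we can rotate the pair
$(\psi_{m,p},\psi_{n,-p})$ by any angle and with any phase $\phi$. All other
states of the doublets $0,\dots,d-1$ and $n$ are left unchanged. Finite products
of these rotations give all of $SU(d+1)$ on the span of
$\psi_{0,p},\dots,\psi_{d-1,p},\psi_{n,-p}$. In particular they give every
$U(d)$ gate on the low levels of parity $p$.

We wait until the total time $t$ is a multiple of $2\pi$. By Lemma 2(b),
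$\e^{-itH_R}$ is then a common phase on the low levels, up to $O(x^{-1/2})$. So
every gate which preserves parity can be performed in a time $O(x^{5/2})$.

Finally, the cosine--sine decomposition writes any $G\in U(2d)$ as
\[
G=G_1\,\e^{i\sigma_2\otimes\Lambda}\,G_2
=G_1\,\e^{i\pi\sigma_1/4}\,\e^{i\sigma_3\otimes\Lambda}\,
\e^{-i\pi\sigma_1/4}\,G_2,
\]
where $G_1$ and $G_2$ preserve parity and $\Lambda$ is real and diagonal. Each
factor either preserves parity or lies in ${\cal D}$. This completes the proof
of Theorem 3.

\vspace{5mm}
The exponent $5/2$ has two sources. The modulation index $g_2/\omega_E$
contributes $x^{-2}$, and the largest Franck--Condon factor contributes
$x^{-1/2}$. A plain cosine field already comes close to the optimum. In Theorem
1 with $m=0$ and $\xi=0$, a pulse of duration $2\pi/|{\cal R}|$ changes the sign
of one cat state and so performs NOT. Its duration is asymptotically
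$8/(\sqrt3\,\pi)\approx1.47$ times (\ref{not}).

Our results are asymptotic in $x$ and concern the closed system. The pulses
require the exact static levels, and for $d\ge2$ we have not determined the best
constant in Theorem 3. The $su(1,1)$ and $su(2)$ versions of the Hamiltonian and
the model with several atoms, also proposed in \cite{F1}, are not covered here.

\vspace{10mm}
\begin{center}
{\Large\bfseries Appendix : Matrix Elements and Static Levels}
\end{center}

\noindent{\it Proof of Lemma 1.} Put $w_k(\rho)=\rho^k\e^{-\rho^2/2}/\sqrt{k!}$.
In the Bargmann representation, $\bra jD(x)\ket k$ is $\sqrt{j!/k!}$ times the
coefficient of $z^j$ in $\e^{-x^2/2+xz}(z-x)^k$. Apply Cauchy's formula on
$|z|=s$, using $2x\,{\rm Re}\,z=s^2+x^2-|z-x|^2$. This gives
\begin{equation}\label{cauchy}
|R_{jk}|\le\frac1{w_j(s)}\int_0^{2\pi}w_k(\rho)\,\frac{d\theta}{2\pi},\qquad
\rho=|s\e^{i\theta}-x| .
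\end{equation}
By Stirling's formula, $w_k(\sqrt k)$ and $w_k(\sqrt{k+1})$ are comparable to
$(k+1)^{-1/4}$. Since $(\log w_k)''\le-1$, we also have
\begin{equation}\label{wk}
w_k(\rho)\le C(k+1)^{-1/4}\e^{-(\rho-\sqrt k)^2/2}.
\end{equation}

(a) By symmetry let $j\le k$, and take $s=\sqrt{j+1}$. If $k+1\le x^2/16$, then
$\rho-\sqrt k\ge x/2$ and $R_{jk}$ is exponentially small. Otherwise
$\rho+\sqrt k\le6\sqrt{k+1}$, and so
\[
|\rho-\sqrt k|\ge b\,|\cos\theta-c_0|,\qquad
b=\frac x3\sqrt{\frac{j+1}{k+1}},\qquad c_0=\frac{s^2+x^2-k}{2sx}.
\]
The set where $\cos\theta$ lies in a given interval of length $1/b$ has measure
at most $Cb^{-1/2}$. Hence (\ref{cauchy}) and (\ref{wk}) give
\[
|R_{jk}|\le C\Bigl(\frac{j+1}{k+1}\Bigr)^{1/4}b^{-1/2}\le Cx^{-1/2}.
\]
If $j,k\in[x^2/2,5x^2/2]$, then $|c_0|\le3/4$ and $b\ge cx$. In that case
$\int\e^{-b^2(\cos\theta-c_0)^2/2}d\theta\le C/b$, which gives
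$|R_{jk}|\le C/x$.

(b) We have $R_{j0}=w_j(x)$ and
$|x-\sqrt j|\ge\frac13\min(|\xi_j|,\sqrt{x|\xi_j|})$. So (\ref{wk}) gives the
bound for $m=0$. Stirling's formula gives $x^{1/2}R_{j0}-h_0(\xi_j)\to0$ for
bounded $\xi_j$. For $t_m=(-1)^mR_{jm}$, the identity
$D(x)^\dagger a^\dagger aD(x)=(a^\dagger+x)(a+x)$ yields
\[
\sqrt{m+1}\,t_{m+1}=(\xi_j-m/x)\,t_m-\sqrt m\,t_{m-1}.
\]
Thus $|t_m|\le C(1+|\xi_j|)^mt_0$. As $x\to\infty$, this recursion tends to that
of $He_m/\sqrt{m!}$. Both claims follow, and the convergence is uniform because
of the exponential bound.

(c) Here $\sqrt j\ge\sqrt n+x+\delta$ with $\delta=\xi/3$. For $y\ge0$, Taylor's
formula for the logarithm gives
\[
-y^2\le\log\frac{w_k(\sqrt k+y)}{w_k(\sqrt k)}\le-y^2+\frac{y^3}{3\sqrt k}.
\]
Take $s=\sqrt j+y$ with $y=x^{1/3}$. Then $\rho\ge\sqrt n+y+\delta$, and $w_n$
decreases in this range. So (\ref{cauchy}) is at most
$C\exp\{y^2-(y+\delta)^2\}\le C\e^{-2\delta x^{1/3}}$.

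(d) We have $R_{nn}=(-1)^n\e^{-x^2/2}L_n(x^2)$, where $L_n$ is the Laguerre
polynomial. Write $x^2=(4n+2)\cos^2\varphi$, so that $\varphi\to\pi/3$. The
Plancherel--Rotach formula \cite[Theorem 8.22.8(a)]{Sz}, which is uniform for
$\varphi$ in compact subsets of $(0,\pi/2)$, reads
\[
R_{nn}=\frac{\sin\Omega_n+O((nx^2)^{-1/2})}{(\pi\sin\varphi)^{1/2}(nx^2)^{1/4}},
\qquad
\Omega_n=\Bigl(n+\frac12\Bigr)(\sin2\varphi-2\varphi)+\frac{3\pi}4 .
\]
At fixed $x$ one finds $d\Omega_n/dn=-2\varphi\to-2\pi/3$. So
$|\sin\Omega_n|\ge\frac12-o(1)$ for one of two consecutive $n$. The claim
follows since $(\pi\sqrt3/2)^{-1/2}>0.6$. \hfill$\square$

\vspace{3mm}
\noindent{\it Proof of Lemma 2.} Work in the sector $p$ and drop the index $p$.
The operator $M+\frac{p\Delta}2R$ is real and has compact resolvent, so it has
an orthonormal basis of real eigenvectors. Let $\psi$ be one of them, with
eigenvalue $E$, and let $k$ be a nonnegative integer nearest to $E$. In the
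basis $e_j$,
\begin{equation}\label{eig}
(E-j)\psi(j)=\frac{p\Delta}2(R\psi)(j),\qquad
|\psi(j)|\le\frac{\Delta\,|(R\psi)(j)|}{|j-k|}\quad(j\neq k).
\end{equation}
Since $\|R\psi\|=1$, the Schwarz inequality shows that $\psi\in\ell^1$, and that
the terms with $|j-k|>x^2/3$ contribute $O(1/x)$ to $\|\psi\|_1$. For the other
terms we use $|(R\psi)(j)|\le Cx^{-1/2}\|\psi\|_1$. This gives
\[
\sum_{j\neq k}|\psi(j)|\le Cx^{-1/2}(\log x)\,\|\psi\|_1+C/x ,
\]
and so $\|\psi\|_1\le2$. Choosing the sign so that $\psi(k)>0$, we conclude that
\begin{equation}\label{l1}
|\psi(j)|\le\frac{Cx^{-1/2}}{|j-k|}\ \ (j\ne k),\quad
\|\psi-e_k\|_1\le Cx^{-1/2}\log x,\quad|E-k|\le Cx^{-1/2}.
\end{equation}
Two orthogonal eigenvectors cannot have the same $k$. If some $k$ did not occur,
then (\ref{l1}) would give $1=\sum_\psi|\psi(k)|^2\le C/x$. So the eigenvectors
can be labelled $\psi_k$, $k\ge0$.

(a) The formulas for the matrix elements of $\sigma_2$ follow from (\ref{Ik}),
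the $\ell^1$ estimate in (\ref{l1}), and $|R_{jk}|\le Cx^{-1/2}$.

Next consider $\sigma_1-\tilde\sigma$ in the eigenbasis. Its elements within one
doublet are $O(x^{-1/2})$. For $j\neq k$, the identity
$[H_R,\sigma_1]=i\Delta\sigma_2$ bounds its elements by
$C|\bra{\psi_{j,-p}}\sigma_2\ket{\psi_{k,p}}|/|j-k|$. The numerators are
$O(x^{-1/2})$, and their $\ell^2$ norm in $j$ is bounded. Splitting the sum as
above, we find that every row sum is $O(x^{-1/2}\log x)$. The matrix is
Hermitian, so Schur's test gives the bound on the norm.

(b) Let $(M-m)^{-1}$ be zero on $e_m$. For $j\ge x^2/2$ we have
$|(j-m)^{-1}-x^{-2}|\le Cx^{-3}(1+|\xi_j|)$. Hence Lemma 1(b) gives
\[
(M-m)^{-1}Re_m=x^{-2}Re_m+O(x^{-3}).
\]
Put $\psi'=e_m-\frac{p\Delta}2(M-m)^{-1}Re_m$. Using $R^2=1$, we obtain
\[
(H_R-m)\psi'=\frac{p\Delta}2R_{mm}e_m-\frac{\Delta^2}4R(M-m)^{-1}Re_m
=-\frac{\Delta^2}{4x^2}\psi'+O(x^{-3}).
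\]
The eigenvalues in one sector are at least $1/2$ apart. This gives the formula
for $E_{m,p}$, and $\psi_m=\psi'+O(x^{-3})$. Therefore
\[
J_m=I_m-\frac\Delta{2x^2}\,\sigma_3I_m+O(x^{-3}).
\]
The formula for $Y_m$ follows from $[\sigma_1,\sigma_3]=-2i\sigma_2$.

(c) By Lemma 1(a), $(R\psi_n)(j)=R_{jn}+O(x^{-1/2}\|\psi_n-e_n\|_1)$. For
$|j-n|\le x^2/3$ this is $O(x^{-1}\log x)$. Inserting it into (\ref{eig})
improves the $\ell^1$ estimate to $\|\psi_n-e_n\|_1=O(x^{-1}\log^2x)$. So in
fact
\[
(R\psi_n)(j)=R_{jn}+O(x^{-3/2}\log^2x).
\]
Now (\ref{eig}) gives the formula for $E_{n,p}$ and $\|\psi_n-e_n\|=O(1/x)$.
Thus $J_n=I_n+O(1/x)$, and $Y_n=O(1/x)$ by (\ref{Ik}). By parity and reality,
$J_n^\dagger\sigma_1J_n=b\,\sigma_1$ for a real number $b$. Then
$Y_n^\dagger Y_n=2(1-b)$, so $J_n^\dagger Y_n=(b-1)\sigma_1=O(x^{-2})$.
\hfill$\square$

\end{document}
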